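\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newcommand{\cA}{{\mathcal A}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cV}{{\mathcal V}}
\newcommand{\cW}{{\mathcal W}}
\newcommand{\cZ}{{\mathcal Z}}
\newcommand{\fB}{{\mathfrak B}}
\newcommand{\fT}{{\mathfrak T}}
\newcommand{\mA}{{\mathbb A}}
\newcommand{\mC}{{\mathbb C}}
\newcommand{\mH}{{\mathbb H}}
\newcommand{\mP}{{\mathbb P}}
\newcommand{\sH}{{\mathsf H}}
\newcommand{\Hl}{\sH_{\rm loc}}
\newcommand{\Fil}{\operatorname{Fil}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\tr}{\operatorname{tr}}

\newtheorem{theorem}{Theorem}
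\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\title[Noncompact regular varieties]{Noncompact regular varieties and the perverse filtration}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be a smooth complex variety with an action of $\fT=\mC^*$ and a
vector field $\cV$ of weight two having exactly one zero. For projective
$X$, Brion and Carrell identified $H^*_{\fT}(X)$ with the coordinate ring
of an affine curve $\cZ$, the zero scheme of a pencil of vector fields.
We extend their theorem to varieties which are only projective over an
affine cone, with $\cV$ tangent to the fibres. If the central fibre has
dimension $g$, then $g\le\dim X\le 2g$. The case $\dim X=g$ is that of
Brion and Carrell. When $\dim X=2g$, we show that $\mC[\cZ]$ is the Rees
algebra of the perverse filtration. In the intermediate range we obtain
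sharp bounds for $\mC[\cZ]$ inside $H^*_{\fT}(X)$, and we show that the
filtered ring $H^*_{\fT}(X)$ does not determine this subalgebra. A version
for zero loci of any dimension applies to all conical Lagrangian
fibrations with smooth total space, for instance to Hitchin systems.
\end{abstract}

\maketitle

\section{Preliminaries}

We work over $\mC$, and cohomology has complex coefficients. Let
$\fT=\mC^*$. A function, form or vector field $\tau$ on a $\fT$--variety
has {\em weight} $j$ if $t^*\tau=t^j\tau$ for all $t\in\fT$. The vector
field generating the action is written $\cW$.

Let $S=\mA^r$, $r\ge 0$, with coordinates $s_1,\dots,s_r$ of positive
weights $w_1,\dots,w_r$. The following data are fixed throughout:
\begin{itemize}
\item a smooth connected $\fT$--variety $X$ of dimension $n$;
\item an equivariant projective morphism $\pi=(f_1,\dots,f_r):X\to S$,
not necessarily surjective;
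\item an algebraic vector field $\cV$ on $X$ which is a sum of vector
fields of positive weights, and satisfies $\cV(f_\nu)=0$ for all $\nu$.
\end{itemize}

We call $X$ {\em regular} if $\cV$ has weight $2$ and exactly one zero.
Then $[\cW,\cV]=2\cV$. The field $\cV$ is complete because the fibres of
$\pi$ are compact, so we get a holomorphic action of the Borel subgroup
$\fB$ of $SL_2(\mC)$. For $r=0$ the action is algebraic, and we recover
the smooth regular varieties of Brion and Carrell. Their main theorem
\cite[Theorem 1]{BC} realizes $H^*_{\fT}(X)$ as the coordinate ring of a
zero scheme. It has been extended to larger groups by Hausel and
Rychlewicz \cite{HR}, and to some actions with non--isolated zeros by
Rychlewicz \cite{R}, always for projective varieties. Our purpose is to
find what that coordinate ring computes when $X$ is not compact.

Put $Y=\pi^{-1}(0)$. Since $\pi$ is proper, $\lim_{t\to 0}t\cdot x$
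exists for all $x\in X$, the fixed point set $X^{\fT}\subseteq Y$ is
smooth and projective, and $H^*(X)\cong H^*(Y)$. For a component $F$ of
$X^{\fT}$, let $X_F$ be the set of points with limit in $F$, and let
$c_F$ be its codimension. By \cite{BB}, the $X_F$ form a filtrable
decomposition of $X$ into affine space bundles over the $F$. Along the
component with $c_F=0$ no cotangent vector has negative weight, so $\cV$
vanishes there. Thus the zero scheme $X^{\cV}$ is not empty, and we set
\begin{equation}\label{numbers}
g=\dim Y,\qquad \ell=\dim\pi(X^{\cV}),\qquad e=2g+\ell-n.
\end{equation}
By semicontinuity, all fibres of $\pi$ have dimension at most $g$.

Write $H^*_{\fT}(pt)=\mC[v]$, where $v$ is the linear form on $\Lie(\fT)$
dual to $\cW$, and
$$
\sH=H^*_{\fT}(X),\qquad \sH_Y=H^*_{\fT}(X,X-Y),\qquad
\Hl=H^*(X^{\fT})[v,v^{-1}].
$$
The algebra $\Hl$ is bigraded by the Hodge decomposition, with $v$ in
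bidegree $(1,1)$. The localization formula defines a push forward
$\int:\Hl\to\mC[v,v^{-1}]$ of bidegree $(-n,-n)$. For a
$\mC[v]$--submodule $E\subseteq\Hl$, put
$$
E^\vee=\{x\in\Hl\mid \textstyle\int xy\in\mC[v]\text{ for all }y\in E\}.
$$

We recall some standard consequences of the decomposition above (see
\cite[\S 1]{HRV} for background). The modules $\sH$ and $\sH_Y$ are free
over $\mC[v]$, and their reductions modulo $v$ are $H^*(X)$ and
$H^*(X,X-Y)$. The natural maps give inclusions
$\sH_Y\subseteq\sH\subseteq\Hl$, which become equalities when $v$ is
inverted. Poincar\'e duality says that $\sH_Y=\sH^\vee$. Both submodules
are bigraded, since restriction respects mixed Hodge structures. Finally,
the Gysin sequences of the $X_F$ break into short exact sequences, so a
bihomogeneous basis of $\sH$ has
\begin{equation}\label{hpq}
h^{p,q}=\sum_F h^{p-c_F,\,q-c_F}(F)
\end{equation}
elements of bidegree $(p,q)$. For $\sH_Y$ this number is $h^{n-p,n-q}$.

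\section{The fundamental scheme and its Koszul complex}

Following \cite{BC}, let $\cZ\subseteq X\times\mA^1$ be the zero scheme of
$$
\cA=2\cV-v\cW,
$$
where $v$ is also the coordinate on $\mA^1$. Let $\cK$ be the Koszul
complex with $\Omega^p_X\boxtimes\cO_{\mA^1}$ in degree $-p$, whose
differential is the contraction $-i_{\cA}$. It is exact outside $\cZ$.
We study the $\mC[v]$--algebra
$$
R=\mH^*(X\times\mA^1,\cK).
$$
If $\cZ$ is an affine curve, then $\cK$ resolves $\cO_{\cZ}$, and $R$ is
simply $\mC[\cZ]$.

Choose a finite cover of $X$ by $\fT$--stable affine open sets. Let
$M=\bigoplus M^{p,q}$, where $M^{p,q}$ is the space of ordered \v Cech
$q$--cochains of $\Omega^p_X$. With the usual signs, the \v Cech
differential $\delta$, the de Rham differential $d$ and the contractions
are odd derivations for the cup product, and $\delta$ anticommutes with
the others. Then $R$ is the cohomology of the differential algebra
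$$
K=(M[v],\,D-2i_{\cV}),\qquad\text{where } D=\delta+v\,i_{\cW}.
$$
Giving $v$ the bidegree $(1,1)$, we see that $D$ has bidegree $(0,1)$ and
$i_{\cV}$ has bidegree $(-1,0)$. A subscript $j$ will denote the part of
weight $j$. The operator $D$ preserves each $M_j[v]$, whereas $i_{\cV}$
strictly increases $j$.

For a complex $E$ of $\mC[S]$--modules, let $E_Y$ be the tensor product of
$E$ with the $r$ complexes $\mC[S]\to\mC[S][s_\nu^{-1}]$. This computes
local cohomology at the origin, and the new degree is counted in $q$.
For example, $H^{p,q}(M_Y,\delta)=H^q_Y(X,\Omega^p_X)$.

\begin{lemma}\label{weights}
We have $H^q(X,\Omega^p_X)_j=0$ for $j<0$, and
$H^q_Y(X,\Omega^p_X)_j=0$ for $j>0$. Moreover,
$$
\dim H^q(X,\Omega^p_X)_0=\dim H^{n-q}_Y(X,\Omega^{n-p}_X)_0\le h^{p,q}.
$$
\end{lemma}

\begin{proof}
Duality for $\pi$ and graded local duality on $S$ give an invariant trace
$\tr:H^n_Y(X,\Omega_X^n)\to\mC$, which pairs $H^q(X,\Omega_X^p)_j$
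perfectly with $H^{n-q}_Y(X,\Omega_X^{n-p})_{-j}$. So it is enough to
treat $H^q(X,\Omega^p_X)$, and we bound it by the local cohomology along
the strata $X_F$.

Let $\cN$ be the normal bundle of $X_F$, and let $\cN'$ be the conormal
bundle of $F$ in $X_F$. The only local cohomology sheaf of $\Omega_X^p$
along $X_F$ is in degree $c_F$. Its filtration by order of pole has
quotients $\Omega^p_X\otimes\det\cN\otimes\Sym^k\cN$. Push these forward
by the affine map $X_F\to F$, and filter by the powers of the ideal of
$F$. This filtration is finite in each weight, and its quotients are
$$
(\Omega^p_X\otimes\det\cN\otimes\Sym^k\cN)|_F\otimes\Sym^{k'}\cN'.
$$
Now $\Omega^1_X|_F=\cN^*|_F\oplus\Omega^1_F\oplus\cN'$, and both $\cN|_F$
and $\cN'$ have positive weights. Hence no negative weight occurs. Weight
zero occurs only for $k=k'=0$, where we get $\Omega_F^{p-c_F}$. Thus $X_F$
contributes at most $H^{q-c_F}(F,\Omega_F^{p-c_F})$ in weight zero, and
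nothing in negative weight.
\end{proof}

Let $K_0=(M_0[v],D)$ and $K_{Y,0}=(M_{Y,0}[v],D)$. As $\cW$ vanishes on
$X^{\fT}$, restriction of forms maps the cohomology of these complexes to
$\Hl$. The next statement is a form of equivariant Hodge theory
(cf.\ \cite{T,CKP}); we include the short proof.

\begin{proposition}\label{zero}
Restriction to $X^{\fT}$ gives bigraded isomorphisms $H(K_0)\cong\sH$ and
$H(K_{Y,0})\cong\sH_Y$, the first being multiplicative. The $v$--adic
spectral sequences of $K_0$ and $K_{Y,0}$ degenerate at $E_1$.
\end{proposition}

\begin{proof}
The complex $(M_0[v],D+d)$, graded by $p+q$, is the algebraic Cartan model.
By Grothendieck's comparison theorem it computes $\sH$, compatibly with
restriction to $X^{\fT}$. Let $\Fil^k$ be the sum of its terms of bidegree
$(p,q)$ with $p\ge k$. The associated graded complex is $K_0$. By the
$v$--adic spectral sequence, Lemma \ref{weights} and (\ref{hpq}),
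$$
\dim\gr^p_{\Fil}\sH^{p+q}\le\dim H^{p,q}(K_0)\le
\dim\big(H(M_0,\delta)[v]\big)^{p,q}\le\dim\sH^{p,q}.
$$
The two ends have the same sum when $p+q$ is fixed, so these are all
equalities. This proves the degeneration, and shows that
$H(K_0)=\gr_{\Fil}\sH$.

For $X^{\fT}$, the filtration $\Fil$ is the Hodge filtration. Hence
$\Fil^k\sH\subseteq\bigoplus_{p\ge k}\sH^{p,q}$, and equality holds by the
dimension count. So $\gr_{\Fil}\sH\to\gr_{\Fil}\Hl=\Hl$ is injective with
image $\sH$. The same argument applies to $K_{Y,0}$.
\end{proof}

\section{The comparison map}

The subspace $K_+=\bigoplus_{j\ge0}M_j[v]$ is a differential subalgebra of
$K$, and the projection $K_+\to K_0$ is a homomorphism of differential
algebras. Define $K_{Y,+}\subseteq K_Y$ in the same way. All these
complexes have a finite filtration by the degree of forms, and the
differential on its quotients is $\delta$. So Lemma \ref{weights} shows
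that
$$
K_+\to K\qquad\text{and}\qquad K_{Y,+}\to K_{Y,0}
$$
are quasi--isomorphisms. We obtain a homomorphism of $\mC[v]$--algebras
$$
\sigma:R=H(K_+)\longrightarrow H(K_0)=\sH.
$$
Let $\cL$ be its image. In \S 8 we will see that $\sigma$ inverts the
refined restriction of \cite{BC} when $X$ is regular.

\begin{proposition}\label{sigma}
The kernel of $\sigma$ is the $\mC[v]$--torsion of $R$, and
$\sH_Y\subseteq\cL\subseteq\sH$. If $X$ is compact, $\sigma$ is an
isomorphism.
\end{proposition}

\begin{proof}
Let $h\in\mC[S]$ have weight $w>0$, and view it as a function on $X$. Then
$\cV(h)=0$, so that on $K[h^{-1}]$ we have the anticommutator
\begin{equation}\label{homotopy}
\Big[D-2i_{\cV},\ \frac{dh}{h}\wedge\Big]=wv.
\end{equation}
Since $dh/h$ has weight zero, both $K_Y\to K$ and $K_{Y,+}\to K_+$ become
quasi--isomorphisms when $v$ is inverted. The composition
$\sH_Y=H(K_{Y,+})\to R\to\sH$ is the inclusion. Hence $\sH_Y\subseteq\cL$,
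and $\sigma$ induces an isomorphism $R[v^{-1}]\cong\Hl$. As $\sH$ is free,
this determines the kernel. If $X$ is compact, then all $f_\nu$ are zero
and $K_{Y,+}=K_+$.
\end{proof}

The compact case is the argument of Carrell and Lieberman \cite{CL} in
another form, and we claim no novelty for it. The problem is to locate
$\cL$ in general.

\section{The perverse filtration}

Let $\cF_i$ be the $i$th perverse cohomology sheaf of $R\pi_*\mC_X[n]$.
By the decomposition theorem \cite[6.2.5]{BBD} and its equivariant form
\cite[5.3]{BL}, the $\cF_i$ are semisimple and
\begin{equation}\label{DT}
R\pi_*\mC_X[n]\cong\bigoplus_i\cF_i[-i]
\end{equation}
in the equivariant derived category. The dual of $\cF_i$ is $\cF_{-i}$,
and $\cF_{-i}\cong\cF_i$ by the relative hard Lefschetz theorem
\cite[6.2.10]{BBD}.

The {\em perverse filtration} $P_m$ on each of $\sH$, $\sH_Y$, $H^*(X)$ and
$H^*(X,X-Y)$ is the contribution of the summands with $i\le m-g$. It does
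not depend on the choice of (\ref{DT}). Put $P_m\Hl=P_m\sH[v^{-1}]$. By
(\ref{DT}), its intersections with $\sH$ and $\sH_Y$ are the direct
summands $P_m\sH$ and $P_m\sH_Y$. Their reductions modulo $v$ are
$P_mH^*(X)$ and $P_mH^*(X,X-Y)$. Verdier duality gives
\begin{equation}\label{perp}
(P_m\Hl)^\perp=P_{2g-m-1}\Hl
\end{equation}
for the pairing $\int xy$.

We need a way to recognize $P_m\Hl$ from numerical data. For a graded
$\mC[v,v^{-1}]$--submodule $E\subseteq\Hl$, choose homogeneous
$\mC[v]$--bases of $E\cap\sH$ and of $E\cap\sH_Y$, and let $\kappa(E)$ be
the sum of the degrees of all their elements. The next lemma says that $P$
is a Harder--Narasimhan filtration. Its use of hard Lefschetz comes from
the ``fundamental example'' of \cite{BL}, and it is analogous to the
description of $P$ over a projective base in \cite{dCM}.

\begin{lemma}\label{HN}
If $E$ has the same rank as $P_m\Hl$ and $\kappa(E)=\kappa(P_m\Hl)$, then
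$E=P_m\Hl$.
\end{lemma}

\begin{proof}
Fix $i$. Let $G=H^*_{\fT}(S,\cF_i)$, and let $G'\subseteq G$ be the
cohomology with support at the origin. Up to a shift of degrees by $n+i$,
these are $\gr^P_{g+i}\sH$ and $\gr^P_{g+i}\sH_Y$. Their reductions modulo
$v$ are the stalk and costalk of $\cF_i$ at $0$. Thus $G'$ vanishes in
negative degrees. Since $\cF_i$ is self--dual, the degrees of a basis of
$G$ and those of a basis of $G'$ add up to zero.

We claim that if $x\in G$ is non--zero of degree $a$, and $v^kx\in G'$ with
$k\ge0$, then $a+k\ge 0$. Consider the map of projective varieties
$$
\bar\pi:(X-Y)/\fT\longrightarrow \bar S=(S-0)/\fT .
$$
Its source has only finite quotient singularities. The $i$th perverse
cohomology sheaf $\bar\cF_i$ of $R\bar\pi_*\mC[n-1]$ is therefore
semisimple of geometric origin, and
$$
(G/G')^a=H^a_{\fT}(S-0,\cF_i)=H^{a+1}(\bar S,\bar\cF_i).
$$
Here $v$ acts as a non--zero multiple of an ample class. By hard Lefschetz
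\cite[6.2.10]{BBD}, $v^{-a-1}$ is injective on $(G/G')^a$ for $a<0$. So
$a+k<0$ would force $x$ to lie in $G'$ and to have negative degree. This
proves the claim.

Now let $E_i\subseteq G[v^{-1}]$ be the image of $E\cap P_{g+i}\Hl$. There
is a homogeneous basis $(x_\lambda)$ of $E_i\cap G$ such that suitable
multiples $v^{k_\lambda}x_\lambda$ form a basis of $E_i\cap G'$. By the
claim, the degrees of these two bases have a non--negative sum. The graded
pieces of $E\cap\sH$ and $E\cap\sH_Y$ for $P$ are submodules of full rank
in $E_i\cap G$ and $E_i\cap G'$, and passing to such submodules cannot
decrease the sum. Restoring the shifts, we get
$$
\kappa(E)\ge\sum_i 2(n+i)\rk E_i,
$$
with equality for $E=P_m\Hl$. If $\rk E=\rk P_m\Hl$ and $E_i\ne0$ for some
$i>m-g$, then the right side exceeds $\kappa(P_m\Hl)$. Hence
$E\subseteq P_m\Hl$. A graded $\mC[v,v^{-1}]$--module has no proper graded
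submodule of the same rank, so equality holds.
\end{proof}

\section{A filtered model}

We now replace $M$ by a complex on which $P$ is visible, and on which
$i_{\cV}$ lowers $P$ by one step. Introduce even variables $\xi_\nu$ of
bidegree $(-1,1)$ and odd variables $\theta_\nu$ of bidegree $(-1,0)$, both
of weight $-w_\nu$. Let $\Lambda$ be the exterior algebra on the
$\theta_\nu$, and put
$$
C=M[\xi_1,\dots,\xi_r],\qquad
\delta_C=\delta+\sum_\nu\xi_\nu\,df_\nu\wedge\ ,
$$
$$
N=C\otimes\Lambda,\qquad
\delta_N=\delta_C+\sum_\nu\xi_\nu\frac{\partial}{\partial\theta_\nu},\qquad
D_N=\delta_N+v\Big(i_{\cW}-\sum_\nu w_\nu f_\nu\theta_\nu\Big).
$$
These differentials have bidegree $(0,1)$ and weight zero, and $N$ lives
in bidegrees with $q\ge0$. From $df_\nu(\cW)=w_\nu f_\nu$ we get $D_N^2=0$
on $N[v]$. From $df_\nu(\cV)=0$ we get that $i_{\cV}$ anticommutes with
$\delta_C$ and with $D_N$.

Setting $\xi=\theta=0$ defines a map $\epsilon:N\to M$. It carries
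$\delta_N$, $D_N$, $i_{\cV}$ to $\delta$, $D$, $i_{\cV}$. It is a
quasi--isomorphism for $\delta_N$, because $\mC[\xi]\otimes\Lambda$ is the
Koszul resolution of $\mC$. The $v$--adic filtration is finite in each
bidegree, so $\epsilon$ is also a quasi--isomorphism for $D_N$.

Grade $C$ by $p+q$. Let $\tau_{\le k}C$ consist of the elements of degree
less than $k$ and the $\delta_C$--cocycles of degree $k$, and set
$$
P_mN=(\tau_{\le n+m-g}\,C)\otimes\Lambda .
$$
Since $i_{\cW}$ lowers the degree in $C$, the space $P_mN[v]$ is stable
under $D_N$. Since $i_{\cV}$ lowers the degree and also preserves cocycles,
\begin{equation}\label{lower}
i_{\cV}(P_mN)\subseteq P_{m-1}N.
\end{equation}

The complex $(C,\delta_C+d)[n]$, filtered by $p$, is the complex of global
sections of the filtered direct image of the right $\mathcal D$--module
$\omega_X$. Here $\xi_\nu$ stands for $\partial/\partial s_\nu$ (see
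\cite[\S 2]{PS}). Its cohomology modules $\cM_i$ are regular holonomic,
with de Rham complexes $\cF_i$. Saito's direct image theorem
(\cite[Th\'eor\`eme 5.3.1]{S1}, and \cite{S2} in the algebraic setting)
says that this filtered complex is strict and satisfies relative hard
Lefschetz. It therefore splits as the sum of its cohomology modules in the
filtered derived category. Put $G_i=H^{n+i}(C,\delta_C)$. On associated
graded objects, the theorem reads as follows.
\begin{enumerate}
\item[(S1)] $G_i=\gr\cM_i$.
\item[(S2)] For $i\ge0$ there is an isomorphism $G_{-i}\to G_i$ of
$\mC[S][\xi]$--modules, of bidegree $(i,i)$.
\item[(S3)] In the derived category of $\mC[S][\xi]$--modules,
$(C,\delta_C)$ is the direct sum of its shifted cohomology modules.
\end{enumerate}
The Koszul complexes $G_i\otimes\Lambda$ are the perverse--Hodge complexes
of Shen and Yin \cite{SY}. For Lagrangian fibrations, bounds of the kind
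in (ii) below appear in the work of Schnell \cite{Sch}.

\begin{lemma}\label{saito}
For the differential $\delta_N$, the following hold.
\begin{enumerate}
\item[(i)] The maps $H(P_mN)\to H(N)$ and $H((P_mN)_Y)\to H(N_Y)$ are
injective.
\item[(ii)] $H^{p,q}(P_mN)=0$ for $q>m$.
\item[(iii)] In each total degree, $H(P_mN)_0$ has the same dimension as
$P_mH^*(X)$, and $H((P_mN)_Y)_0$ has the same dimension as
$P_mH^*(X,X-Y)$.
\end{enumerate}
\end{lemma}

\begin{proof}
By (S3), the map $\tau_{\le k}C\to C$ has a left inverse in the derived
category. We obtain $N$ and $N_Y$ by tensoring $C$ with bounded complexes
of flat $\mC[S][\xi]$--modules, and (i) follows. Hence $H(P_mN)$ has a
filtration, compatible with weights, whose quotients are
$$
Q_i=H(G_i\otimes\Lambda),\qquad i\le m-g.
$$

The space $Q_i^{p,q}$ is a subquotient of $H^q(X,\Omega^p_X)$. This
vanishes for $q>g$, because $S$ is affine and the fibres of $\pi$ have
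dimension at most $g$. For $i<0$, (S2) gives
$Q_i^{p,q}\cong Q_{-i}^{p-i,q-i}$. So for every $i$ we have $Q_i^{p,q}=0$
when $q>g+i$. This proves (ii).

The complex $\cM_i\otimes\Lambda$ is the algebraic de Rham complex of
$\cM_i$, so it computes $H^*(S,\cF_i)=\gr^P_{g+i}H^*(X)$. It is graded by
weight. Its cohomology has weight zero, being an equivariant subquotient
of $H(N,\delta_N+d)=H^*(X)$. Its filtration by $p$ is exhaustive and
vanishes for $p>n$, and by (S1) the associated graded complex is
$G_i\otimes\Lambda$. Therefore
$$
\dim (Q_i)_0\ge\dim\gr^P_{g+i}H^*(X)
$$
in each degree. By Proposition \ref{zero} the two sides have the same sum
over $i$, so they are equal. For supports, apply the same argument to the
local cohomology at $0$ of the filtered de Rham complex of $\cM_i$. By
regularity it computes $\gr^P_{g+i}H^*(X,X-Y)$, and its associated graded
complex is $(G_i\otimes\Lambda)_Y$.
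\end{proof}

\begin{proposition}\label{model}
For the differential $D_N$, the following hold.
\begin{enumerate}
\item[(i)] If $j>0$ and $q>m$, then $H^{p,q}(P_mN_j[v])=0$.
\item[(ii)] The map $\epsilon$ identifies $H(P_mN_0[v])$ with $P_m\sH$. In
particular, $P_m\sH$ has a basis of elements of bidegrees $(p,q)$ with
$q\le m$.
\end{enumerate}
\end{proposition}

\begin{proof}
The operator $\partial/\partial\theta_\nu$ preserves $P_mN$, and its
anticommutator with $D_N$ is $-vw_\nu f_\nu$. So $P_mN[v]$ becomes acyclic
when $v$ and any one $s_\nu$ are inverted. Hence
\begin{equation}\label{loc}
(P_mN)_{Y,j}[v,v^{-1}]\longrightarrow P_mN_j[v,v^{-1}]
\end{equation}
is a quasi--isomorphism for every $j$.

Let $j>0$. By Lemmas \ref{weights} and \ref{saito}(i), $(P_mN)_{Y,j}$ is
acyclic for $\delta_N$. So $(P_mN)_{Y,j}[v]$ is acyclic for $D_N$. By
(\ref{loc}), every class in $H(P_mN_j[v])$ is then killed by a power of
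$v$. On the other hand, there is an exact sequence
$$
H^{p+1,q}(P_mN_j,\delta_N)\to H^{p,q}(P_mN_j[v])
\stackrel{v}{\longrightarrow}H^{p+1,q+1}(P_mN_j[v]).
$$
By Lemma \ref{saito}(ii), multiplication by $v$ is injective in all
bidegrees with $q>m$. This proves (i).

Now take $j=0$. The $v$--adic spectral sequence of $N_0[v]$ degenerates at
$E_1$, by Proposition \ref{zero}. That of $P_mN_0[v]$ injects into it at
$E_1$, so it degenerates too. Thus $H(P_mN_0[v])$ is free, with reduction
$H(P_mN_0,\delta_N)$. Its map to $\sH$ is injective modulo $v$, and so is
an isomorphism onto a direct summand. In the same way,
$H((P_mN)_{Y,0}[v])$ is a direct summand of $\sH_Y$.

By (\ref{loc}), these two summands generate the same
$\mC[v,v^{-1}]$--module $E\subseteq\Hl$. Being direct summands, they equal
$E\cap\sH$ and $E\cap\sH_Y$. By Lemma \ref{saito}(iii), $E$ and $P_m\Hl$
have the same rank and the same value of $\kappa$. So they are equal, by
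Lemma \ref{HN}. The last assertion follows from Lemma \ref{saito}(ii).
\end{proof}

We can now define the {\em Rees module of the perverse filtration},
$$
\cP=\bigoplus_{p,q}P_q\sH^{p,q}=\bigoplus_{p,q}P_q\Hl^{p,q}.
$$
The two sums agree by Proposition \ref{model}(ii). Concretely, choose a
bihomogeneous basis of $\sH$ adapted to $P$, and multiply each element of
bidegree $(p,q)$ and perversity $m$ by $v^{m-q}$. The result is a
$\mC[v]$--basis of $\cP$.

\begin{proposition}\label{lift}
We have $\cP\subseteq\cL$.
\end{proposition}

\begin{proof}
Represent a class in $P_q\sH^{p,q}$ by a $D_N$--cocycle
$\alpha_0\in P_qN_0[v]$ of bidegree $(p,q)$. For $k\ge1$ we construct
$\alpha_k\in\bigoplus_{j>0}P_{q-k}N_j[v]$, of bidegree $(p-k,q-k)$, such
that
$$
D_N\alpha_k=2i_{\cV}\alpha_{k-1}.
$$
Suppose $\alpha_{k-1}$ has been found. Then $i_{\cV}\alpha_{k-1}$ is a
$D_N$--cocycle, because $i_{\cV}^2=0$. It is a sum of terms of positive
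weights and of bidegree $(p-k,q-k+1)$. By (\ref{lower}) it lies in
$P_{q-k}N[v]$. So Proposition \ref{model}(i) provides $\alpha_k$.

For $k>q$ we have $\alpha_k=0$, for reasons of bidegree. Hence
$\sum_k\epsilon(\alpha_k)$ is a cocycle of $K_+$. Its component of weight
zero represents the given class.
\end{proof}

\section{The equivariant push forward}

So far the zeros of $\cV$ have played no role. They control the poles of
the push forward on $\cL$.

\begin{proposition}\label{push}
For every $x\in\cL$ we have $v^{\ell}\int x\in\mC[v]$. If $\ell=0$, then
$\cL^\vee=\cL$.
\end{proposition}

\begin{proof}
Projection onto forms of top degree, followed by the trace, defines a
$\mC[v]$--linear map $\tr:H(K_Y)\to\mC[v]$. As the trace is invariant, the
induced map on $H(K_{Y,+})=\sH_Y$ is homogeneous of degree $-2n$. It is
non--zero, by the degeneration in Proposition \ref{zero}. A homogeneous
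basis of $\sH_Y$ has one element of degree $2n$, and all others have
smaller degree. So this map is $c\int$ for some constant $c\ne0$. The map
$H(K_{Y,+})\to H(K_Y)$ becomes bijective when $v$ is inverted, by the proof
of Proposition \ref{sigma}. Hence $\tr(y)=c\int\sigma(y)$ for every
$y\in H(K_Y)$. Thus $\int$ takes polynomial values on the image of
$H(K_Y)$ in $\cL$.

Let $\Sigma=\pi(X^{\cV})$. Since $\cA(f_\nu)=-vw_\nu f_\nu$, the image of
$\cZ$ in $S\times\mA^1$ lies in $(0\times\mA^1)\cup(\Sigma\times 0)$.
Choose $h_1,\dots,h_\ell\in\mC[S]$, homogeneous of positive weights, with
only finitely many common zeros on $\Sigma$. Let $K_{(k)}$ be the tensor
product of $K$ with the complexes $\mC[S]\to\mC[S][h_i^{-1}]$ for $i\le k$.
In the exact sequence
$$
H(K_{(k)})\to H(K_{(k-1)})\to H(K_{(k-1)}[h_k^{-1}]),
$$
the last term is killed by $v$, by (\ref{homotopy}). So $v^\ell R$ lies in
the image of $H(K_{(\ell)})$.

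The cohomology of $K_{(\ell)}$ is supported on a finite subset of $S$, so
this complex is the direct sum of its local cohomology complexes at those
points. The summand at $0$ is $K_Y$. The others are supported on $v=0$, so
their cohomology is torsion and maps to zero in $\cL$. Hence $v^\ell\cL$
lies in the image of $H(K_Y)$, and the first assertion follows.

If $\ell=0$, then $\cZ$ is proper over $\mA^1$. The wedge product identifies
$\cK$ with its dual with values in $\Omega^n_X[n]$. By Grothendieck
duality, $R\Gamma(\cK)$ is a self--dual perfect complex of
$\mC[v]$--modules. So the trace of the product is a perfect pairing on $R$
modulo torsion, that is, on $\cL$. By the above, this pairing is
$c\int xy$.
\end{proof}

\section{The first main result}

Recall from (\ref{numbers}) that $e=2\dim Y+\dim\pi(X^{\cV})-\dim X$.

\begin{theorem}\label{main}
The map $\sigma$ identifies the $\mC[v]$--algebra
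$\mH^*(X\times\mA^1,\cK)$, modulo its torsion, with a subalgebra $\cL$ of
$H^*_{\fT}(X)$. We have $e\ge0$ and
\begin{equation}\label{bounds}
\cP+H^*_{\fT}(X,X-Y)\ \subseteq\ \cL\ \subseteq\
H^*_{\fT}(X)\cap v^{-e}\cP .
\end{equation}
In particular:
\begin{enumerate}
\item[(i)] if $X$ is compact, then $\cL=H^*_{\fT}(X)$;
\item[(ii)] if $e=0$, then $\cL=\cP$.
\end{enumerate}
If $X^{\cV}$ is compact, then the converses of {\rm (i)} and {\rm (ii)}
hold, and
$$
\dim\cL/\cP=\frac e2\,\dim H^*(X).
$$
\end{theorem}

\begin{proof}
We first compute $\cP^\vee$. Since $\cP$ is stable under $v$, a class
$x\in\Hl^{p,q}$ lies in $\cP^\vee$ if and only if it is orthogonal to the
part of $\cP$ of bidegree $(n-1-p,n-1-q)$. This means that $x$ is
orthogonal to $P_{n-1-q}\Hl$. By (\ref{perp}), it is equivalent to
$x\in P_{q+2g-n}\Hl$. Thus
$$
\cP^\vee=v^{n-2g}\cP.
$$

Let $x\in\cL$ and $y\in\cP$. By Proposition \ref{lift} we have $y\in\cL$.
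Since $\cL$ is a ring, Proposition \ref{push} gives
$v^\ell\int xy\in\mC[v]$. Hence $v^\ell x\in\cP^\vee$, that is,
$x\in v^{-e}\cP$. Together with Propositions \ref{sigma} and \ref{lift},
this proves the first assertion and (\ref{bounds}). The inclusion
$\cP\subseteq v^{-e}\cP$ forces $e\ge0$. Both (i) and (ii) follow from
(\ref{bounds}).

Suppose that $X^{\cV}$ is compact, so that $\ell=0$. Then
$\cP\subseteq\cL=\cL^\vee\subseteq\cP^\vee=v^{-e}\cP$. By duality the two
inclusions have the same colength, and the total colength is
$e\dim H^*(X)$. This gives the formula, and the converse of (ii). If
$\cL=\sH$, then $\sH=\sH^\vee=\sH_Y$. Hence $H^0(X,X-Y)\ne0$, and $X=Y$.
\end{proof}

\section{The regular case}

In this section $X$ is regular, and $o$ is the zero of $\cV$. By \S 1, the
component of $X^{\fT}$ with $c_F=0$ is the point $o$. So $X_o$ is an open
affine space, with coordinates $x_1,\dots,x_n$ of positive weights
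$a_1,\dots,a_n$. Let $\varphi_u$ be the flow of $\cV$. We now let $\fT$ act
on $\mA^1$ so that $v$ has weight $2$. Then $\cZ$ is $\fT$--stable, and
$\mC[\cZ]$ is graded. The description of $\cZ$ below follows
\cite[Proposition 2]{BC}.

\begin{proposition}\label{curve}
The set $X^{\fT}$ is finite, and $\cZ$ is a reduced complete intersection
curve in $X_o\times\mA^1$, finite and flat over $\mA^1$. Its fibre over
$v\ne0$ is $\varphi_{-1/v}(X^{\fT})$. For $f\in R=\mC[\cZ]$ and
$\zeta\in X^{\fT}$, the restriction of $\sigma(f)$ to $\zeta$ is
\begin{equation}\label{branch}
\sigma(f)_\zeta(v)=f(\varphi_{-1/v}(\zeta),v).
\end{equation}
\end{proposition}

\begin{proof}
As $t\to0$, any point of $\cZ$ tends to a point of $\cZ$ with $v=0$, hence
to $(o,0)$. So $\cZ\subseteq X_o\times\mA^1$. The homogeneous polynomials
$\cA(x_1),\dots,\cA(x_n),v$ vanish simultaneously only at the origin, and
thus form a regular sequence. Therefore $R=\mC[\cZ]$ is a free
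$\mC[v]$--module of finite rank, and $\sigma$ is injective.

We have $(\varphi_u)_*\cW=\cW+2u\cV$. For $v\ne 0$ this gives
$\cA=-v\,(\varphi_{-1/v})_*\cW$, which describes the fibre over $v$. So
$X^{\fT}$ is finite. Then $\Hl$ is reduced, and so is its subring
$\mC[\cZ]$.

Let $\gamma:\mA^1\to X$ be the map $u\mapsto\varphi_u(\zeta)$. It is
holomorphic and satisfies $t\cdot\gamma(u)=\gamma(t^{-2}u)$, so it is
algebraic. It relates $\cV$ and $\cW$ to $\partial_u$ and
$-2u\partial_u$. Form the complexes $K'$ and $K'_+$ on the $u$--line with
these two vector fields and the pulled back cover. Since $u$ and $du$ have
negative weight, $H(K'_+)=\mC[v]$. So $f\in H(K_+)$ pulls back to a
polynomial $c(v)$. Restricting its component of weight zero to $u=0$ shows
that $c(v)=\sigma(f)_\zeta$. Mapping it to $H(K')=\mC[u,v]/(1+uv)$ shows
that $c(v)=f(\gamma(-1/v),v)$.
\end{proof}

As in \cite[\S 4]{BC}, define the refined restriction
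$$
\rho:H^*_{\fT}(X)\to\mC[\cZ][v^{-1}],\qquad
\rho(\alpha)(\varphi_{-1/v}(\zeta),v)=\alpha_\zeta(v).
$$
It is an injective homomorphism of graded algebras.

\begin{theorem}\label{regular}
Let $X$ be regular. Then $g\le n\le 2g$, and the image of $\rho$ contains
$\mC[\cZ]$. For $\alpha\in H^{2k}_{\fT}(X)$ we have
$$
\alpha\in P_k\ \Longrightarrow\ \rho(\alpha)\in\mC[\cZ]\
\Longrightarrow\ \alpha\in P_{k+2g-n}.
$$
Moreover:
\begin{enumerate}
\item[(i)] $\rho$ maps $H^*_{\fT}(X)$ isomorphically onto $\mC[\cZ]$ if
and only if $n=g$;
\item[(ii)] $\rho$ restricts to an isomorphism of graded algebras
$$
\bigoplus_{k\ge 0}P_kH^{2k}_{\fT}(X)\ \cong\ \mC[\cZ]
$$
if and only if $n=2g$.
\end{enumerate}
\end{theorem}

\begin{proof}
By (\ref{branch}), $\rho\circ\sigma$ is the identity of $\mC[\cZ]$, so that
$\cL=\rho^{-1}(\mC[\cZ])$. Since $X^{\fT}$ is finite, $\sH$ lives in the
bidegrees $(k,k)$, and $\cP=\bigoplus P_kH^{2k}_{\fT}(X)$. Now apply
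Theorem \ref{main} with $\ell=0$ and $e=2g-n$.
\end{proof}

The ``if'' part of (i) is the theorem of Brion and Carrell. Part (ii)
yields a counterpart, for the perverse filtration, of the product formula
of Akyildiz and Carrell \cite{AC}.

\begin{corollary}
If $X$ is regular and $n=2g$, then
$$
\gr^P\big(H^*_{\fT}(X)/(v-1)\big)\cong
\mC[x_1,\dots,x_n]/(\cV(x_1),\dots,\cV(x_n))
$$
as algebras, with $\gr_k^P$ corresponding to weight $2k$. In particular,
$$
\sum_k\dim\gr^P_kH^*(X)\,t^{2k}=
\prod_{i=1}^n\frac{1-t^{a_i+2}}{1-t^{a_i}}.
$$
\end{corollary}

\begin{proof}
Reduce the isomorphism (ii) modulo $v$. In degree $2k$, the quotient
$\cP/v\cP$ is $\gr^P_k\Hl^{2k}$. This is $\gr^P_k(\sH/(v-1))$, and its
dimension is that of $\gr^P_kH^*(X)$. The $\cV(x_i)$ form a regular
sequence of weights $a_i+2$, which gives the product.
\end{proof}

The fibre $Y$ is a projective $\fB$--variety, possibly singular, on which
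$\cV$ has one zero. It has the same equivariant cohomology as $X$, and
$\cZ\subseteq Y\times\mA^1$. So when $n=2g>0$, Theorem \ref{regular}
computes the coordinate ring of the curve $\cZ_Y$ of \cite[\S 7]{BC}, in a
situation where the conclusion of \cite[Theorem 2]{BC} is false.

The smallest example is the elliptic surface $X_{2,3}\to\mA^1$ with
Weierstrass equation $y^2=x^3+s$. Here $x$ and $y$ are coordinates on
$X_o$, of weights $4$ and $6$. The field
$\cV=2y\,\partial_x+3x^2\partial_y$ extends without zeros across the
section at infinity. The equations of $\cZ$ are $y=vx$ and $x^2=vy$, so
$$
\mC[\cZ]=\mC[x,v]/\big(x(x-v^2)\big),\qquad\text{whereas}\qquad
H^*_{\fT}(X_{2,3})=\mC[\eta,v]/\big(\eta(\eta-v)\big).
$$
The class $\eta$ has degree $2$ and perversity $2$, and $x=\rho(v\eta)$.

\section{Compactified Jacobians and Lagrangian fibrations}

The last example belongs to an infinite series. Let $\lambda,\mu\ge2$ be
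coprime, and consider the curves
$$
y^\lambda=x^\mu+\sum s_{ij}x^iy^j,\qquad
i,j\ge0,\quad \lambda(i+1)+\mu(j+1)<\lambda\mu .
$$
Adding one smooth point $\infty$ gives integral curves $\Gamma_s$ of
arithmetic genus $g=(\lambda-1)(\mu-1)/2$, parametrized by $S=\mA^g$. Give
$x$ and $y$ the weights $2\lambda$ and $2\mu$. Let $X_{\lambda,\mu}\to S$
be the relative compactified Jacobian. It is projective, with irreducible
fibres of dimension $g$ \cite{AIK}. A simple pole at $\infty$ defines a
section of weight $2$ of the bundle with fibres $H^1(\Gamma_s,\cO)$. The
action of the Jacobians turns it into a vector field $\cV$ of weight $2$,
tangent to the fibres.

\begin{proposition}
The variety $X_{\lambda,\mu}$ is smooth and regular, of dimension $2g$.
\end{proposition}

\begin{proof}
By \cite[\S B]{FGS}, smoothness holds if, for every $s$, the monomials
$x^iy^j$ above span $\cO_{\Gamma_s}$ modulo the conductor. These monomials
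correspond to a basis of $H^0(\omega_{\Gamma_s})$. The conductor
corresponds to the subsheaf of forms which are regular on the
normalization. This subsheaf has the same $H^1$ as $\omega_{\Gamma_s}$, so
the condition is satisfied.

Suppose that $\cV$ vanishes at a sheaf $\mathcal E$ on $\Gamma_s$. Let
$\Gamma'$ be the partial normalization defined by the local endomorphisms
of $\mathcal E$. The stabilizer of $\mathcal E$ is the kernel of
$\Pic\Gamma_s\to\Pic\Gamma'$ \cite[Lemma 2.1]{Be}. So $\Gamma'$ carries a
function whose only pole is a simple one at $\infty$. Hence
$\Gamma'\cong\mP^1$, and $\mathcal E$ is the direct image of a line bundle
of prescribed degree. It remains to see that $s=0$.

On $\Gamma'-\infty$, the functions $x$ and $y$ are polynomials of degrees
$\lambda$ and $\mu$. The polynomial $z=y^\lambda-x^\mu$ has degree less
than $\lambda\mu-\lambda-\mu$. In the identity
$$
xz'-\mu x'z=y^{\lambda-1}(\lambda xy'-\mu x'y),
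$$
the left side has smaller degree than $y^{\lambda-1}$, so it is zero. Thus
$z/x^\mu$ is constant, and $z=0$. The monomials $x^iy^j$ have distinct
degrees, so $s=0$.
\end{proof}

Theorem \ref{regular}(ii) therefore describes the perverse filtration for
the compactified Jacobian of $y^\lambda=x^\mu$. If we allow $\cV$ to have
more zeros, the condition $e=0$ can be met for many other fibrations.

\begin{theorem}\label{lagr}
Let $\pi:X\to S$ be as in \S 1, and assume one of the following.
\begin{enumerate}
\item[(i)] We have $n=2g$, and $X$ has a homogeneous algebraic symplectic
form for which $f_1,\dots,f_r$ Poisson commute.
\item[(ii)] We have $n=r+g$ and $r\ge g$. A smooth commutative group scheme
$J\to S$ of relative dimension $g$ acts on $X$ over $S$ with affine
stabilizers. For each $k$, the locus where the affine part of $J_s$ has
dimension $k$ has codimension at least $k$.
\end{enumerate}
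Then there is a vector field $\cV$ as in \S 1 with $e=0$, and hence an
isomorphism of $\mC[v]$--algebras
$$
\mH^*(X\times\mA^1,\cK)/\text{\rm torsion}\ \cong\
\bigoplus_{p,q}P_qH^{p,q}_{\fT}(X).
$$
In case {\rm (i)} one may take the Hamiltonian vector field of $h\circ\pi$,
where $h$ is a general polynomial of sufficiently large and divisible
weight.
\end{theorem}

\begin{proof}
Let $w$ be large and divisible by all the $w_\nu$. The polynomials of weight
$w$ have no common zero outside the origin.

In case (i), take a general $h$ of weight $w$. The Hamiltonian field of
$h\circ\pi$ has positive weight and kills the $f_\nu$. On $X-Y$, the form
$d(h\circ\pi)$ is non--zero where $h\ne0$ by the Euler identity, and where
$h=0$ by Bertini's theorem. So $\ell=0$ and $e=0$.

In case (ii), choose finitely many sections generating $\Lie(J)$, and
multiply them by all polynomials of weight $w$. They span a
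finite--dimensional space $U$ of sections. It generates $\Lie(J)$ outside
the origin, and its vector fields involve only positive weights. If the
field of $\beta\in U$ has a zero above $s\ne0$, then $\beta(s)$ is tangent
to the affine part of $J_s$. Where this part has dimension $k$, that
imposes $g-k$ linear conditions on $\beta$. So such pairs $(\beta,s)$ form a
set of dimension at most $\dim U+r-g$. For general $\beta$ we get
$\ell\le r-g$, that is, $e\le0$. Now apply Theorem \ref{main}.
\end{proof}

Case (i) includes the Hitchin fibrations for $GL_k$ and $SL_k$ on a curve
of genus at least two, in degree prime to $k$. The hypothesis in (ii) is
the $\delta$--regularity of Ng\^o \cite{N}.

\section{Some concluding remarks}

When $X$ is not compact and $e>0$, Theorem \ref{main} gives only bounds for
$\cL$. One would like an exact formula in terms of equivariant cohomology
and its perverse filtration. Two examples show that the exponent $e$ is
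best possible, and that no such formula exists.

First, let $X=A\times\mA^1$, where $A$ is an abelian variety with linear
coordinates $z_1,\dots,z_g$, and let $\cV=s\,\partial/\partial z_1$. Then
$e=g-1$, and $P_m\sH$ is generated by the classes of degree at most $m$ on
$A$. The forms $dz_2,\dots,dz_g$ are cocycles of $K_+$, so they lie in
$\cL$. Their product lies in $v^{-k}\cP$ only for $k\ge e$. Thus the
exponent in (\ref{bounds}) cannot be lowered, for any value of $e$. Also
$dz_1\notin\cL$, because $dz_1\wedge\dots\wedge dz_g\notin v^{-e}\cP$. So
for $g\ge2$ the algebra $\cL$ varies with the direction of $\cV$.

Second, $X=\mP^1\times X_{2,3}$ is regular, with $e=1$. Here
$$
\sH=\mC[\eta',\eta,v]/\big(\eta'(\eta'-v),\,\eta(\eta-v)\big),
\qquad \sH_Y=v\sH ,
$$
where $\eta'$ comes from $\mP^1$. Both $\eta'$ and $\eta$ have perversity
$2$, and $\int$ vanishes on $1$, $\eta'$ and $\eta$. So exchanging $\eta'$
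and $\eta$ preserves $\sH$, $\sH_Y$, $P$ and $\int$. It does not preserve
$\cL$, which is generated by $v$, $\eta'$ and $v\eta$. Hence even for
regular varieties these data do not determine $\cL$ in the intermediate
range.

The closest predecessor of Theorem \ref{regular}(ii) is the work of
Oblomkov and Yun \cite{OY} on the compactified Jacobian of
$y^\lambda=x^\mu$. Using Cherednik algebras, they give a presentation of
its equivariant cohomology. They also show that $\gr^PH^*$ is a
degeneration of an explicit complete intersection, the ring of functions on
a space of maps from $\mP^1$ to the curve. Theorem \ref{regular} produces a
complete intersection from a vector field, for every regular variety with
$n=2g$. It does not describe the cohomological grading in terms of $\cZ$.

Finally, when $e=0$, the equality $\cP=\cL$ shows that $\cP$ is a ring.
Equivalently, $P_m\cdot P_{m'}\subseteq P_{m+m'}$ in $H^*_{\fT}(X)$, and
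hence also in $H^*(X)$. We do not claim this consequence as new. See
\cite{OY,MSY} for compactified Jacobians and the $GL_k$ Hitchin system,
\cite{W} for $SL_k$, and \cite{WWY} for Ng\^o fibrations. What Theorem
\ref{lagr} adds is the identification of the Rees algebra with the Koszul
cohomology, modulo torsion, of the zero scheme $\cZ$.

\end{document}
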